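\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{definition}[theorem]{DEFINITION}

\begin{document}

\title{A short proof of the stability estimates for the magnetized Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rege proved that the $2$-Wasserstein stability estimates of Loeper and of Iacobelli for the Vlasov--Poisson system persist under a Lipschitz external magnetic field, provided that one initial datum has exponential tails in velocity. We give a short self-contained proof of this theorem. Both estimates follow from a single inequality, obtained from a pointwise bound on the Coulomb kernel and one linear Gr\"onwall argument. The proof uses neither Loeper's $H^{-1}$ estimate nor the implicitly defined kinetic Wasserstein distance.
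\end{abstract}

\section{Introduction}

Since the work of Dobrushin \cite{D79} on smooth interactions, solutions of Vlasov equations have been compared by coupling their initial data and following the characteristics. For the Coulomb interaction with bounded density, Loeper \cite{L06} carried this out in the $2$-Wasserstein distance, and Han-Kwan and Iacobelli \cite{HKI17} moved his argument to the torus. Solutions at initial distance $\delta$ are then known to stay close up to times of order $\log\abs{\log\delta}$. The longer time scale $\abs{\log\delta}^{1/2}$ was reached by Holding and Miot \cite{HM18} in the $1$-Wasserstein distance, and by Iacobelli \cite{I22} in the $2$-Wasserstein distance.

Rege \cite[Theorem 2.1]{R24} extended the estimates of Loeper and Iacobelli to a non-uniform external magnetic field. Junn\'e and Rege \cite{JR25} then treated Yudovich densities. Ben-Porat, Gagnebin, Iacobelli and Junn\'e \cite[Theorem 1.3]{BGIJ25} refined the magnetized estimate in the whole space, using that the magnetic force does no work. All three papers rely on Iacobelli's kinetic Wasserstein distance.

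The proof in \cite{R24} has three substantial ingredients. The first is the control of the electric field from \cite{L06,HKI17}. It combines a log-Lipschitz bound with an $H^{-1}$ estimate, which in turn rests on optimal maps and on density bounds along displacement interpolations. The second is the functional $Q$ of \cite{I22}, defined implicitly by an equation containing the weight $\abs{\log Q}$. One has to show that $Q$ exists, differentiate it, and compare it with the Wasserstein distance. The third is a pair of nonlinear differential inequalities, one for each estimate, valid only while $Q$ stays small.

The aim of this paper is to prove Rege's theorem without these ingredients. We bound the electric and magnetic forces by $Cp\,\xi^{1-1/p}$, where $\xi$ is the quadratic distance between the positions and $p\geq2$ is arbitrary. We then \emph{fix $p$ once and for all} as the logarithm of the inverse squared initial distance. Above the initial distance, $\xi^{1-1/p}$ is at most a constant times $\xi$. An explicit increasing majorant of $\xi$ therefore satisfies a linear differential inequality on the whole time interval, and this one inequality yields both estimates.

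Several of the tools are borrowed. Estimating the Coulomb force directly on two independent copies of a coupling is done by Carrillo, Choi and Salem \cite[Lemma 3.1 and Proposition 3.1]{CCS19}, who split the kernel at a small radius. The use of H\"older bounds with constants of size $p$ goes back to Yudovich \cite{Y63} and, for Vlasov--Poisson, to Miot \cite{M16}. A constant weight of size $\sqrt{\abs{\log r}}$ on positions appears in the work of Lazarovici \cite{La16} and Lazarovici and Pickl \cite{LP17}, where $r$ is a cut-off in the force. The splitting of the magnetic term and its estimate by H\"older's inequality are from \cite{R24}, and the bound on the speed is the no-work observation of \cite{BGIJ25}. What we add is the reduction of the whole theorem, with no cut-off, to the linear inequality \eqref{eq:linear}.

We write $\T^d=\R^d/\mathbb{Z}^d$ with $d=2,3$, and denote by $\abs{x-y}$ the geodesic distance on $\T^d$. Note that $\abs{x-y}<1$.

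\begin{definition}
For $1\leq q<\infty$ and probability measures $\mu,\nu$ on $\T^d\times\R^d$, we set
\[
W_q(\mu,\nu)^q=\inf_{\gamma}\int\left(\abs{x-y}^q+\abs{v-w}^q\right)d\gamma(x,v,y,w),
\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. A minimizer is called an optimal coupling.
\end{definition}

\textbf{Outline of the paper:} The theorem is stated in Section \ref{sec:main}. Section \ref{sec:prel} introduces the characteristics and proves the force estimate, and Section \ref{sec:proof} completes the proof. In Section \ref{sec:loglip} we apply the same argument to log-Lipschitz magnetic fields.

\section{Stability for the magnetized Vlasov--Poisson system}

We consider, on $[0,T]\times\T^d\times\R^d$, the system
\begin{equation}\label{VPB}\tag{VPB}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+(E+v\wedge B)\cdot\nabla_vf=0,\\
&E=-\nabla_xU,\qquad \Delta_xU=1-\rho,\qquad \rho=\int_{\R^d}f\,dv.
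\end{aligned}
\right.
\end{equation}
The magnetic field $B=B(t,x)$ is given, and is perpendicular to the plane of motion when $d=2$. A weak solution is a weakly continuous curve of probability measures $f(t)$ that solves \eqref{VPB} in the sense of distributions. Except in Section \ref{sec:loglip}, we assume that
\begin{equation}\label{hyp:B}
b:=\norm{B}_{L^\infty([0,T],W^{1,\infty}(\T^d))}<\infty,\qquad\text{so that}\qquad \abs{B(t,x)-B(t,y)}\leq b\abs{x-y}.
\end{equation}
We write $\norm{B}_\infty$ for the norm of $B$ in $L^\infty([0,T]\times\T^d)$.

\subsection{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $B$ satisfy \eqref{hyp:B}, and let $f_1,f_2$ be weak solutions of \eqref{VPB} with densities $\rho_1,\rho_2$. Assume that
\begin{equation}\label{hyp:A}
A(t):=\norm{\rho_1(t)}_{L^\infty}+\norm{\rho_2(t)}_{L^\infty}\in L^1([0,T]),
\end{equation}
and that, for some constant $C_0$ and all $k\geq1$,
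\begin{equation}\label{hyp:mom}
\int_{\T^d\times\R^d}\abs{v}^k\,df_2(0)\leq(C_0k)^k.
\end{equation}
Define
\[
J(t)=A(t)+b\left(e^{t\norm{B}_\infty}+\int_0^t\left(1+\norm{\rho_2(s)}_{L^\infty}\right)e^{(t-s)\norm{B}_\infty}ds\right),\qquad I(t)=\int_0^tJ(s)\,ds.
\]
Suppose that $\delta:=W_2^2(f_1(0),f_2(0))$ belongs to $(0,e^{-2})$, and put
\[
L=\abs{\log\delta},\qquad \ell=\abs{\log\left(\delta\abs{\log(\delta/2)}\right)}.
\]
There is $\kappa>0$, depending only on $d$ and $C_0$, such that for all $t\in[0,T]$
\begin{equation}\label{eq:main}
W_2(f_1(t),f_2(t))\leq\sqrt\delta\left[1+\sqrt L\left(e^{\kappa\sqrt L\,I(t)}-1\right)\right].
\end{equation}
In particular, the following statements hold with $c_d=8\kappa$ and $C_d=3\kappa$.
\begin{enumerate}
\item If $L\geq\exp(c_dI(T))$, then for all $t\in[0,T]$
\[
W_2^2(f_1(t),f_2(t))\leq\exp\left[\log(\delta)\exp(-c_dI(t))\right].
\]
\item If $\sqrt\ell\geq C_dI(T)$, then for all $t\in[0,T]$
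\[
W_2^2(f_1(t),f_2(t))\leq\exp\left[-\left(\sqrt\ell-C_dI(t)\right)^2\right].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Statements 1 and 2 contain \cite[Theorem 2.1]{R24}, where $C_0$ is counted as a universal constant. In that paper, statement 2 assumes $\sqrt\ell\geq C_dI(T)+1$ and has an additional factor $2$ in its conclusion. Its smallness threshold $c_0$ can thus be taken equal to $e^{-2}$.
\end{remark}

\begin{remark}
The proof of \eqref{eq:main} only uses that $W_2^2(f_1(0),f_2(0))\leq\delta$. If the initial data coincide, letting $\delta\to0$ gives $f_1=f_2$.
\end{remark}

\begin{remark}
We have kept the function $J$ of \cite{R24}, but the proof works equally well with the smaller function
\begin{equation}\label{eq:J0}
J_0(t)=A(t)+b\left(1+\int_0^t\norm{\rho_2(s)}_{L^\infty}ds\right).
\end{equation}
Since each $\rho_i$ is a probability density on a torus of volume one, we have $2\leq A\leq J_0\leq J$.
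\end{remark}

\subsection{Preliminaries and notations}\label{sec:prel}

The letter $C$ denotes constants that depend only on $d$ and $C_0$. In particular, they never depend on the exponent $p$ below.

The electric field of $f_i$ is $E_i=K*\rho_i$, where $-K$ is the gradient of the Green function of $\T^d$. This function is smooth away from $0$, and near $0$ it differs from the Coulomb potential by a smooth function (see e.g.\ \cite{BR91}). Hence
\begin{equation}\label{eq:K}
\abs{K(x)}\leq C\abs{x}^{1-d},\qquad\abs{\nabla K(x)}\leq C\abs{x}^{-d},\qquad\norm{E_i(t)}_{L^\infty}\leq C\norm{\rho_i(t)}_{L^\infty}.
\end{equation}

As in the earlier proofs, we work with the characteristics
\begin{equation}\label{eq:char}
\dot X_i=V_i,\qquad\dot V_i=E_i(t,X_i)+V_i\wedge B(t,X_i).
\end{equation}
Their use for weak solutions is justified by the superposition principle \cite[Theorem 3.4]{AC14}, which reads as follows. If a weakly continuous curve of probability measures $\mu_t$ on $\R^N$ solves $\partial_t\mu+\operatorname{div}(u\mu)=0$, with $u$ Borel and $\int_0^T\!\int\abs{u}/(1+\abs{z})\,d\mu_t(z)\,dt<\infty$, then $\mu_t$ is the law at time $t$ of a random integral curve of $u$.

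This applies to each $f_i$, by \eqref{hyp:A} and \eqref{eq:K}, once $\T^d$ is viewed as a product of circles in $\R^{2d}$. We glue the two random curves along an optimal coupling of the initial data \cite[Chapters 1 and 4]{V09}. We obtain solutions $(X_i,V_i)$ of \eqref{eq:char}, indexed by a probability space $(\Omega,\pi)$, such that $(X_i(t),V_i(t))$ has law $f_i(t)$ and the initial values are optimally coupled. Writing $\norm{\cdot}_r$ for the norm of $L^r(\Omega,\pi)$, we set
\[
\xi(t)=\big\Vert\abs{X_1(t)-X_2(t)}\big\Vert_2,\qquad\eta(t)=\norm{V_1(t)-V_2(t)}_2.
\]
Then
\begin{equation}\label{eq:W}
\xi(0)^2+\eta(0)^2=\delta,\qquad W_2^2(f_1(t),f_2(t))\leq\xi(t)^2+\eta(t)^2.
\end{equation}

If $\dot u=a+u\wedge B$, then $u\cdot\dot u=u\cdot a$, and so $\abs{u(t)}\leq\abs{u(0)}+\int_0^t\abs{a}\,ds$. Taking $u=V_2$ gives
\begin{equation}\label{eq:speed}
\abs{V_2(t)}\leq\abs{V_2(0)}+C\int_0^t\norm{\rho_2(s)}_{L^\infty}ds.
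\end{equation}
The difference $u=V_1-V_2$ solves $\dot u=F+u\wedge B(t,X_1)$, with
\[
F=E_1(t,X_1)-E_2(t,X_2)+V_2\wedge\left(B(t,X_1)-B(t,X_2)\right).
\]
Together with $\dot X_i=V_i$ and Minkowski's inequality, this gives
\begin{equation}\label{eq:system}
\xi(t)\leq\xi(0)+\int_0^t\eta\,ds,\qquad\eta(t)\leq\eta(0)+\int_0^t\norm{F}_2ds.
\end{equation}
It remains to estimate $F$.

\begin{lemma}\label{lem:force}
For all $p\geq2$ and almost every $t\in[0,T]$,
\[
\norm{F(t)}_2\leq Cp\,J_0(t)\,\xi(t)^{1-1/p}.
\]
\end{lemma}

\begin{proof}
We fix $t$ with $A(t)<\infty$, omit it from the notation, and set $h=\abs{X_1-X_2}^{1-1/p}$.

\emph{The kernel.} For $z_1,z_2\in\T^d\setminus\{0\}$, let $r=\min(\abs{z_1},\abs{z_2})$. If $\abs{z_1-z_2}\leq r/2$, a shortest segment from $z_1$ to $z_2$ stays at distance at least $r/2$ from $0$, and we use the bound on $\nabla K$ in \eqref{eq:K}. Otherwise we use the bound on $K$. In both cases,
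\begin{equation}\label{eq:holder}
\abs{K(z_1)-K(z_2)}\leq Cr^{-d}\min(\abs{z_1-z_2},r)\leq C\abs{z_1-z_2}^{1-1/p}\,r^{1/p-d}.
\end{equation}

\emph{The electric term.} For $\omega,\omega'\in\Omega$, put $z_i=X_i(\omega)-X_i(\omega')$ and
\[
g(\omega,\omega')=\abs{z_1}^{1/p-d}+\abs{z_2}^{1/p-d}.
\]
The function $g$ is symmetric. Since $X_i$ has density $\rho_i$, for every $\omega$ we have
\begin{equation}\label{eq:g}
\int g(\omega,\omega')\,d\pi(\omega')\leq A\int_{\T^d}\abs{x}^{1/p-d}dx\leq CA\int_0^1r^{1/p-1}dr=CpA.
\end{equation}
Moreover $E_i(X_i(\omega))=\int K(z_i)\,d\pi(\omega')$, and $\abs{z_1-z_2}^{1-1/p}\leq h(\omega)+h(\omega')$. By \eqref{eq:holder}, the Cauchy--Schwarz inequality and \eqref{eq:g},
\begin{align*}
\abs{E_1(X_1)-E_2(X_2)}^2(\omega)&\leq C\left(\int g(\omega,\omega')\left(h(\omega)+h(\omega')\right)d\pi(\omega')\right)^2\\
&\leq CpA\int g(\omega,\omega')\left(h(\omega)^2+h(\omega')^2\right)d\pi(\omega').
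\end{align*}
We integrate in $\omega$. The two terms contribute equally by symmetry, so \eqref{eq:g} and Jensen's inequality give
\[
\norm{E_1(X_1)-E_2(X_2)}_2\leq CpA\norm{h}_2\leq CpA\,\xi^{1-1/p}.
\]

\emph{The magnetic term.} Since $\abs{X_1-X_2}<1$, we have $\abs{B(X_1)-B(X_2)}\leq bh$. Assumption \eqref{hyp:mom} with $k=\lceil2p\rceil$ gives $\norm{V_2(0)}_{2p}\leq3C_0p$. By H\"older's inequality and \eqref{eq:speed},
\[
\norm{V_2\wedge(B(X_1)-B(X_2))}_2\leq b\norm{V_2}_{2p}\xi^{1-1/p}\leq Cpb\left(1+\int_0^t\norm{\rho_2(s)}_{L^\infty}ds\right)\xi^{1-1/p}.
\]
Adding the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

As $\xi\leq1$, Lemma \ref{lem:force} shows that $\norm{F}_2$ is integrable in time, and then $\eta$ is bounded by \eqref{eq:system}. We may therefore define the absolutely continuous function
\[
y(t)=\sqrt\delta+\int_0^t\left(\eta+\frac{\norm{F}_2}{\sqrt L}\right)ds.
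\]
Since $L>2$, it follows from \eqref{eq:W} and \eqref{eq:system} that
\[
\xi\leq y,\qquad\eta\leq\sqrt L\,y,\qquad y\geq\sqrt\delta=e^{-L/2}.
\]
We apply Lemma \ref{lem:force} with $p=L$. The upper bound on $\xi$ and the lower bound on $y$ give $\xi^{1-1/L}\leq y^{1-1/L}\leq\sqrt e\,y$, so that $\norm{F}_2\leq CLJy$. Because $J\geq1$, we obtain
\begin{equation}\label{eq:linear}
y'\leq\kappa\sqrt L\,J\,y\qquad\text{a.e.\ on }[0,T],
\end{equation}
with $\kappa$ depending only on $d$ and $C_0$. Hence $y(t)\leq\sqrt\delta\,e^{\kappa\sqrt L\,I(t)}$. Finally, \eqref{eq:W}, \eqref{eq:system} and the triangle inequality in $\R^2$ yield
\[
W_2(f_1(t),f_2(t))\leq\sqrt\delta+\int_0^t\left(\eta+\norm{F}_2\right)ds\leq\sqrt\delta+\sqrt L\left(y(t)-\sqrt\delta\right).
\]
This proves \eqref{eq:main}.

The two statements are now numerical consequences. For $a\geq1$ and $s\geq0$ we have $1+a(e^s-1)\leq\min(e^{as},ae^s)$, the first bound being Bernoulli's inequality. Thus \eqref{eq:main} implies
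\begin{equation}\label{eq:two}
W_2^2(f_1(t),f_2(t))\leq\delta\exp\min\left(2\kappa L\,I(t),\ \log L+2\kappa\sqrt L\,I(t)\right).
\end{equation}

\subsubsection*{Statement 1:}

Let $s=8\kappa I(t)$, so that $s\leq\log L$ by assumption. We must show that the minimum in \eqref{eq:two} is at most $L(1-e^{-s})$. If $s\leq1$, its first entry is $Ls/4\leq L(1-e^{-s})$. If $s\geq1$, the inequality $\log x\leq x/e$ bounds its second entry by
\[
\log L+\tfrac12\sqrt L\log\sqrt L\leq\frac{3L}{2e}\leq L(1-e^{-1})\leq L(1-e^{-s}).
\]

\subsubsection*{Statement 2:}

For $L\geq2$ we have $L+\log2\leq e^{L/2}$. Therefore $\ell=L-\log(L+\log2)\geq L/2$, and $\delta L\leq e^{-\ell}$. Using the second entry in \eqref{eq:two} and $2\sqrt2\leq3$, we find
\[
W_2^2(f_1(t),f_2(t))\leq\exp\left[-\sqrt\ell\left(\sqrt\ell-3\kappa I(t)\right)\right]\leq\exp\left[-\left(\sqrt\ell-3\kappa I(t)\right)^2\right],
\]
because $0\leq\sqrt\ell-3\kappa I(t)\leq\sqrt\ell$. This completes the proof of Theorem \ref{thm:main}. \qed

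\subsection{The case of a log-Lipschitz magnetic field}\label{sec:loglip}

Less regular fields are considered in \cite[Section 2.4]{R24} and \cite[Section 4]{JR25}. In our argument they only change the power of $p$ in Lemma \ref{lem:force}.

\begin{theorem}
Let $B$ be bounded and satisfy
\[
\abs{B(t,x)-B(t,y)}\leq b\abs{x-y}\left(1+\abs{\log\abs{x-y}}\right).
\]
Let $f_1,f_2$ be weak solutions of \eqref{VPB} satisfying \eqref{hyp:A} and $\int\abs{v}^kdf_2(0)\leq(C_0k)^{k/2}$ for all $k\geq1$. Let $\delta$ and $L$ be as in Theorem \ref{thm:main}, and define $J_0$ by \eqref{eq:J0} with the present constant $b$. There is $\kappa>0$, depending only on $d$ and $C_0$, such that for all $t\in[0,T]$
\[
W_2(f_1(t),f_2(t))\leq\sqrt\delta\left[1+L^{3/4}\left(\exp\left(\kappa L^{3/4}\int_0^tJ_0(s)\,ds\right)-1\right)\right].
\]
\end{theorem}

\begin{proof}
For $0<r<1$ we have $1+\abs{\log r}\leq pr^{-1/p}$. In the proof of Lemma \ref{lem:force} we therefore have $\abs{B(X_1)-B(X_2)}\leq pbh$, while now $\norm{V_2(0)}_{2p}\leq C\sqrt p$. Hence $\norm{F}_2\leq Cp^{3/2}J_0\,\xi^{1-1/p}$. Define $y$ as in Section \ref{sec:proof}, with $L^{3/4}$ in place of $\sqrt L$, and again take $p=L$. Then $\xi\leq y$, $\eta\leq L^{3/4}y$ and $\norm{F}_2\leq CL^{3/2}J_0\,y$, so that $y'\leq\kappa L^{3/4}J_0\,y$. We conclude from $W_2(f_1(t),f_2(t))\leq\sqrt\delta+L^{3/4}(y(t)-\sqrt\delta)$.
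\end{proof}

\end{document}
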